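# Peirce's Law in Parallel: Curry–Howard Correspondence and Herbrand's Theorem for the Predicate Extension of Every Intermediate Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be any intermediate propositional logic and $\mathsf QL$ its least predicate extension. We give $\mathsf QL$ a natural deduction system whose only non-intuitionistic inferences are guarded, parallel forms of Peirce's law. The reduction rules do not depend on $L$. They stay inside the logic, always terminate, and turn every closed proof of an existential formula into a finite list of witnesses, also at second order. The witnesses form an Herbrand disjunction whenever $\mathsf QL$ is Herbrand constructive. This happens exactly when $\mathsf QL$ is closed under the rule "from $P\lor(P\to B)$, with $P$ fresh, infer $B$". Herbrand's theorem also holds under quantifier-free hypotheses exactly when $L$ is axiomatized by formulas $\Delta\to(A\to B)\lor(B\to A)$.

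## 1. Introduction

Aschieri [1] calls a logic *Herbrand constructive* if, whenever it proves $\exists\alpha\,A$, it proves

$$A[m_1/\alpha]\lor\dots\lor A[m_k/\alpha]$$

for some terms $m_1,\dots,m_k$. No restriction is placed on $A$. He showed that first-order Dummett logic has this property by means of a typed lambda calculus whose normal forms list the terms $m_i$, and he proposed to treat the other Herbrand constructive logics in the same way. Markov's principle [2] and constant domains [3] followed. The stated goal of that series is a general theory explaining why so many intermediate logics have the property [3].

Such a theory has two questions to answer. Which logics are Herbrand constructive? Does each of them have a Curry–Howard correspondence that computes its Herbrand disjunctions? We answer both for all logics axiomatized by propositional schemes. These are the logics $\mathsf QL$ obtained by adding to intuitionistic predicate logic all instances of an intermediate propositional logic $L$. We do not assume that $L$ is Kripke complete, decidable or finitely axiomatizable.

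### 1.1. One Logic at a Time?

The search for lambda calculi for intermediate logics goes back to Avron [7]. The known calculi depend on the shape of the axioms. Aschieri, Ciabattoni and Genco treat propositional Gödel logic [4], a family of propositional axioms $\bigvee_i(A_i\to B_i)$ with $A_i$ a conjunction of atoms and $B_i$ an atom [5], and a class of proofs without nested uses of the axioms [6]. Condoluci and Manighetti treat the propositional Kreisel–Putnam logic [9].

A proof in an intermediate logic is also a classical proof, so it can be run with the control operators of Griffin [12] and Parigot [16]. Danos and Krivine [10] interpret disjunctive tautologies along these lines. The difficulty, pointed out in [1], is that classical reductions lead out of the logic. Once the reduct is merely a classical proof, its witnesses need not form an Herbrand disjunction.

### 1.2. Peirce's Law in Parallel

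We remove this difficulty by changing the axioms. Consider inferences of the form

$$\frac{\begin{matrix}\\ \\ \Delta\end{matrix}\qquad\begin{matrix}[C\to B_1]\\ \vdots\\ C\end{matrix}\quad\cdots\quad\begin{matrix}[C\to B_n]\\ \vdots\\ C\end{matrix}}{C}\ \ \mathsf P$$

The tuple $(\Delta;B_1,\dots,B_n)$ ranges over the instances of a fixed scheme, while $C$ is arbitrary. We call $\Delta$ the *guard*. Since $C$ is independent of the scheme, the classical reductions, which change $C$, turn such an inference into another inference of the same scheme. Our first result is that these inferences suffice for every logic.

**Theorem A.** *For every $L$, the logic $\mathsf QL$ is obtained by adding rules $\mathsf P$ to intuitionistic natural deduction. Finitely many suffice if $L$ is finitely axiomatizable. One set of reductions, independent of $L$, satisfies subject reduction and strong normalization. Every closed normal proof of $\exists\alpha\,A$ is a parallel composition of pairs $(m_1,v_1),\dots,(m_k,v_k)$. The same holds at second order.*

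### 1.3. Herbrand Disjunctions

The witnesses always satisfy a weak form of Herbrand's theorem, and one rule separates it from the strong form. The *root rule* is:

$$\text{from }\ \vdash P\lor(P\to B)\ \text{ infer }\ \vdash B\qquad(P\text{ a propositional letter not in }B).$$

**Theorem B.** *For every $L$, the witnesses of Theorem A satisfy*

$$\mathsf QL\vdash P\lor(P\to A[m_1/\alpha])\lor\dots\lor(P\to A[m_k/\alpha]).$$

*The logic $\mathsf QL$ is Herbrand constructive if and only if it is closed under the root rule. In that case $\mathsf QL\vdash A[m_1/\alpha]\lor\dots\lor A[m_k/\alpha]$.*

It follows that the disjunction and existence properties are equivalent for $\mathsf QL$. For general intermediate predicate logics they are independent [15, 19].

For languages without function symbols, and for canonical $L$ in any language, the criterion is propositional: it is enough that $L$ itself be closed under the root rule. In these cases $\mathsf QL$ has the existence property exactly when $L$ has the disjunction property (Theorem 6.1).

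Suzuki studied Herbrand constructivity under the name *weak existence property* [18]. He also studied its version under hypotheses, the *Prawitz–Doorman property*, for which he gave a sufficient condition covering linear frames [17]. For the logics $\mathsf QL$ we give an exact condition.

**Theorem C.** *The logic $\mathsf QL$ has the Prawitz–Doorman property if and only if $L$ is axiomatized by formulas of the form $\Delta\to(A\to B)\lor(B\to A)$.*

So Dummett's axiom, restricted by a guard, accounts for every case of Herbrand's theorem under hypotheses among these logics.

### 1.4. Sources and Limits

The permutation reduction below is Parigot's structural reduction, and strong normalization is derived from his theorem [16]. Describing refutations by finitely many patterns of subformulas is the idea behind Zakharyaschev's canonical formulas [8] and Jeřábek's canonical rules [14]. The change of conclusion in Lemma 5.2 is in the spirit of Friedman's translation [11]. We also use Aczel's slash [20] and the familiar device of adding a root to a Kripke model.

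We claim no subformula property, unlike [4, 5]. None can be expected in this generality, since some finitely axiomatized intermediate logics are undecidable [8]. Axioms that involve quantifiers essentially, such as those of [2, 3], are outside our scope.

### 1.5. Plan of the Paper

Section 2 defines the calculi and proves subject reduction. Section 3 shows that they cover every logic, and Section 4 proves normalization. Section 5 extracts Herbrand disjunctions. Section 6 gives the propositional criteria, and Section 7 treats second-order logic.

## 2. The Systems $\mathsf N(\mathcal R)$

Our language is first-order, without equality. It has arbitrary constants and function symbols and infinitely many predicate symbols of each arity. Predicate symbols of arity $0$ serve as propositional variables. We put $\top:=\bot\to\bot$.

An *intermediate logic* $L$ is a set of propositional formulas between intuitionistic logic $\mathsf{IPC}$ and classical logic, closed under modus ponens and substitution. The logic $\mathsf QL$ is closed under substitution of sentences for propositional variables. It is conservative over $L$, as one sees by erasing terms and quantifiers.

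**Definition 2.1 (Schemes).** A *scheme* is a tuple $\rho=(\Delta;B_1,\dots,B_n)$ of propositional formulas, with $n\ge1$. Its *Peirce formula* is

$$\pi_\rho\ :=\ (s\to\Delta)\land\bigwedge_{j=1}^n\big((s\to B_j)\to s\big)\ \to\ s,$$

where the variable $s$ does not occur in $\rho$. The scheme is *valid in $L$* if $\pi_\rho\in L$. An *instance* of $\rho$ is obtained by substituting formulas for its variables.

Note that $\pi_\rho$ asks only for $s\to\Delta$, while the rule $\mathsf P$ asks for $\Delta$. The extra strength is used in Lemma 5.2.

**Definition 2.2 (Proof Terms).** We start from the standard terms for intuitionistic natural deduction, in the notation of [1]. They are the variables, the *introductions*

$$\lambda x\,u,\qquad\langle u,v\rangle,\qquad\iota_i(u),\qquad\lambda\alpha\,u,\qquad(m,u),$$

and the *eliminations* $t\,\xi$, where the *eliminator* $\xi$ is one of

$$u,\qquad\pi_i,\qquad[x_0.v_0,x_1.v_1],\qquad m,\qquad[(\alpha,x).v],\qquad\mathsf{efq}_C .$$

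Here $t\,\mathsf{efq}_C:C$ whenever $t:\bot$. A *stack* $\sigma$ is a finite, possibly empty, sequence of eliminators.

Let $\mathcal R$ be a set of schemes. In the system $\mathsf N(\mathcal R)$, contexts may also declare *channels* $a:C\Rightarrow B$. These count as hypotheses in the eigenvariable conditions. There are two new rules:

$$\frac{\Gamma\vdash t:C}{\Gamma\vdash a\{t\}:B}\quad(a:C\Rightarrow B\ \text{ in }\Gamma)$$

$$\frac{\Gamma\vdash g:\Delta\qquad\Gamma,\,a:C\Rightarrow B_j\vdash u_j:C\quad(j=1,\dots,n)}{\Gamma\vdash\mathsf{par}_a(g;\,u_1\parallel\dots\parallel u_n):C}\ \ \mathsf P$$

In the second rule $(\Delta;B_1,\dots,B_n)$ is an instance of a scheme in $\mathcal R$. The channel $a$ is bound in the *branches* $u_j$ and does not occur in the *guard* $g$.

A *program* is a typed term without free channels. It is *closed* if it has no free proof variables either. Individual variables may remain free.

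Logically, a channel $a:C\Rightarrow B$ is a hypothesis $C\to B$, and $a\{t\}$ is modus ponens.

**Proposition 2.3 (Soundness).** *Let all schemes of $\mathcal R$ be valid in $L$. If $\Gamma\vdash t:A$, then $A$ is derivable in $\mathsf QL$ from $\Gamma$, with channels read as implications.*

*Proof.* Rule $\mathsf P$ follows from $\pi_\rho$ with $C$ in place of $s$, because $\Delta$ implies $C\to\Delta$. ∎

We say that $\mathcal R$ *presents* $L$ if its schemes are valid in $L$ and every theorem of $L$ is the type of a closed program. The types of closed programs are then exactly the theorems of $\mathsf QL$.

**Definition 2.4 (Processes).** The *tree* of a term $t$ is defined recursively. If $t=\mathsf{par}_a(g;u_1\parallel\dots\parallel u_n)$, its root is labelled by $a$ and $g$, and its immediate subtrees are the trees of the $u_j$. Otherwise it is the single leaf $t$. The leaves are the *processes* of $t$, and the guards labelling the inner nodes are its *outer guards*.

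All subtrees of $t$ have the same type as $t$.

**Definition 2.5 (Reductions).** There are three kinds of reduction.

*Intuitionistic reductions:*

$$(\lambda x\,u)\,t\mapsto u[t/x]\qquad(\lambda\alpha\,u)\,m\mapsto u[m/\alpha]\qquad\langle u_0,u_1\rangle\pi_i\mapsto u_i$$

$$\iota_i(u)[x_0.v_0,x_1.v_1]\mapsto v_i[u/x_i]\qquad(m,u)[(\alpha,x).v]\mapsto v[m/\alpha][u/x]$$

*Permutation:*

$$\mathsf{par}_a(g;\,u_1\parallel\dots\parallel u_n)\,\xi\ \mapsto\ \mathsf{par}_a(g;\,u_1^{a,\xi}\,\xi\parallel\dots\parallel u_n^{a,\xi}\,\xi).$$

Here $u^{a,\xi}$ is obtained from $u$ by recursively replacing each subterm $a\{t\}$ with $a\{t^{a,\xi}\,\xi\}$. Bound variables and channels are renamed to avoid capture.

*Jump:* a process $a\{t\}\,\sigma$ of the whole program is replaced by $t$.

The first two kinds may be applied to any subterm, including guards. Their union is written $\mapsto_0$. Like Aschieri's head reduction, jumps act only on the processes of the whole program. From now on $\mapsto$ denotes a step of any of the three kinds.

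**Theorem 2.6 (Subject Reduction).** *If $\Gamma\vdash t:A$ is a program of $\mathsf N(\mathcal R)$ and $t\mapsto t'$, then $\Gamma\vdash t':A$ in $\mathsf N(\mathcal R)$.*

*Proof.* The intuitionistic cases are standard, since the instances of a scheme are closed under substitution.

For a permutation, suppose that in the current context $\Gamma'$ the eliminator $\xi$ takes type $C$ to type $C'$. An induction on typing derivations shows that

$$\Gamma',a:C\Rightarrow B\vdash u:F\quad\text{implies}\quad\Gamma',a:C'\Rightarrow B\vdash u^{a,\xi}:F.$$

The only relevant case is $a\{t\}$, where $t^{a,\xi}\xi:C'$. Hence $u_j^{a,\xi}\xi:C'$ under $a:C'\Rightarrow B_j$. The same instance of the scheme, with the same guard, now gives the reduct the type $C'$.

For a jump, the channel $a$ is bound at an inner node of the tree of the program. That node has type $A$, so $a:A\Rightarrow B$ for some $B$. The argument of $a$ therefore has type $A$, in the same context as the process it replaces. ∎

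### 2.1. Reduction Rules: Examples

Write $*$ for $\lambda x\,x:\top$. The scheme $(\top;p)$ gives Peirce's law and presents classical logic.

The logic of frames of depth at most two is axiomatized by $p\lor(p\to q\lor\lnot q)$. The scheme $(\top;q\lor\lnot q)$ is valid in it, and the axiom is proved by $\mathsf{par}_a(*;\iota_1(\lambda x\,a\{\iota_0(x)\}))$.

Dummett's logic $\mathsf{LC}$ is presented by $(\top;\,p\to q,\,q\to p)$. This scheme is valid because $\mathsf{LC}$ proves the disjunction of its two formulas. Conversely, suppose $u:C$ uses a variable $z:A\to B$, and $v:C$ uses $z:B\to A$. Aschieri's parallel composition of $u$ and $v$ can be defined as

$$\mathsf{par}_a\Big(*;\ \ u\big[\lambda x\,(a\{v[\lambda y\,x/z]\}\,x)\,/\,z\big]\ \parallel\ v\big[\lambda x\,(a\{u[\lambda y\,x/z]\}\,x)\,/\,z\big]\Big).$$

A process $z\,t\,\sigma$ of $u$ now reduces, by one $\beta$-step and one jump, to $v[\lambda y\,t'/z]$, where $t'$ is $t$ after the displayed substitution. This is the communication rule of [1].

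## 3. Every Intermediate Logic Has a Presentation

All formulas in this section are propositional. The idea is easiest to see in a Kripke model. A Peirce formula forbids a point to have, strictly above it, a part that satisfies $\Delta$ and refutes every $B_j$. Whether a point satisfies $\varphi$ depends only on the variables true at that point and on the subformulas of $\varphi$ true everywhere strictly above it. So $\varphi$ can be replaced by finitely many such prohibitions. We carry this out with theories, so that no Kripke completeness is needed.

An *$L$-theory* is a set of formulas that contains $L$ and is closed under modus ponens. It is *$S$-maximal* if it is maximal among the $L$-theories not containing the formula $S$. Every $L$-theory not containing $S$ extends to an $S$-maximal one.

If $\Gamma$ is $S$-maximal, the deduction theorem gives

$$A\in\Gamma\quad\text{or}\quad A\to S\in\Gamma\qquad\text{for every }A.\tag{1}$$

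Hence $\Gamma$ is *prime*: it does not contain $\bot$, and it contains a disjunction only if it contains a disjunct. Moreover,

$$A\to B\in\Gamma\iff S\to(A\to B)\in\Gamma\ \text{ and }\ (A\in\Gamma\text{ implies }B\in\Gamma).\tag{2}$$

For the implication from right to left, the case $B\in\Gamma$ is trivial. Otherwise $A\notin\Gamma$, so $A\to S\in\Gamma$ by (1), and $A\to B\in\Gamma$ follows.

**Definition 3.1 (Root Types).** Let $X$ be a finite set of formulas closed under subformulas. Let $W\subseteq X$, and let $V\subseteq W$ be a set of variables. Define $W_V\subseteq X$ by recursion:

- $p\in W_V$ iff $p\in V$, and $\bot\notin W_V$;
- $A\land B\in W_V$ iff both $A$ and $B$ are in $W_V$;
- $A\lor B\in W_V$ iff at least one of $A$ and $B$ is in $W_V$;
- $A\to B\in W_V$ iff $A\to B\in W$ and ($A\in W_V$ implies $B\in W_V$).

A logic *excludes* a set $T\subseteq X$ if it proves $\bigwedge T\to\bigvee(X\setminus T)$. For $W\ne X$, let $\rho_W$ be the scheme $(\bigwedge W;B_1,\dots,B_n)$, where $B_1,\dots,B_n$ enumerate $X\setminus W$.

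**Lemma 3.2 (Evaluation at the Root).** *Let $\Gamma$ be $S$-maximal and $W=\{B\in X: S\to B\in\Gamma\}$. Let $\tau$ be a substitution such that $S\to(\tau p\leftrightarrow p)\in\Gamma$ for all variables $p\in X$. Put $V=\{p\in X:\tau p\in\Gamma\}$. Then $V\subseteq W$, and for all $B\in X$,*

$$\tau B\in\Gamma\iff B\in W_V.$$

*In particular, taking $\tau$ to be the identity, $\Gamma\cap X=W_V$ for some $V$.*

*Proof.* By replacement of equivalents, $S\to(\tau B\leftrightarrow B)\in\Gamma$ for all $B\in X$. So $S\to\tau B\in\Gamma$ iff $B\in W$. This gives $V\subseteq W$. The equivalence follows by induction on $B$, using primeness for $\bot$ and $\lor$, and (2) for $\to$. ∎

**Lemma 3.3 (Valid Schemes).** *If $L$ excludes $W_V$, then $W\neq X$ and $\rho_W$ is valid in $L$.*

*Proof.* If $W=X$, then $W_V$ consists of the formulas of $X$ that are true under the classical valuation $V$. A logic contained in classical logic cannot exclude this set.

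Suppose $\pi_{\rho_W}\notin L$. Then some $s$-maximal $L$-theory $\Gamma$ contains the antecedent of $\pi_{\rho_W}$. For $B\in W$ we have $s\to B\in\Gamma$. For $B\in X\setminus W$ we have $s\to B\notin\Gamma$, since otherwise $s\in\Gamma$. Thus $W=\{B\in X:s\to B\in\Gamma\}$.

Put $\tau p=\top$ for $p\in V$, and $\tau p=p\land s$ for the other variables of $X$. Then $s\to(\tau p\leftrightarrow p)\in\Gamma$ in both cases, and $\tau p\in\Gamma$ iff $p\in V$. By Lemma 3.2 and primeness, $\Gamma$ contains $\tau(\bigwedge W_V)$ but not $\tau(\bigvee(X\setminus W_V))$. This is impossible, because $L$ excludes $W_V$ and is closed under substitution. ∎

**Theorem 3.4 (Presentation).** *Every intermediate logic $L$ is presented by some set of schemes. From a finite axiomatization of $L$ one can compute a finite presentation.*

*Proof.* We associate finitely many valid schemes with each axiom $\varphi$ of $L$, and show that they derive $\varphi$.

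Let $X$ be the set of subformulas of $\varphi$. Call $W\subseteq X$ *critical* if $\varphi\notin W_V$ for some $V$. In that case $L$ excludes $W_V$, since it proves $\varphi$. By Lemma 3.3, $\rho_W=(\bigwedge W;B_1,\dots,B_n)$ is defined and valid in $L$. For a formula $S$ put

$$\Delta_W(S):=\big(S\to\textstyle\bigwedge W\big)\land\bigwedge_j\big((S\to B_j)\to S\big).$$

The schemes associated with $\varphi$ are

$$\rho'_W:=(\Delta_W(r);B_1,\dots,B_n)\qquad(W\text{ critical}),$$

where $r$ is a new variable.

*They are valid.* Validity of $\rho_W$ says that $L\vdash\Delta_W(r)\to r$. Hence $L\vdash\Delta_W(r)\to\bigwedge W$, and so $\pi_{\rho'_W}$ follows from $\pi_{\rho_W}$.

*They derive $\varphi$.* For a variable $z:\Delta_W(\varphi)$, let $z_j:(\varphi\to B_j)\to\varphi$ be the appropriate projection of $z$. Using $\rho'_W$ with $\varphi$ substituted for $r$, we obtain

$$\lambda z\ \mathsf{par}_a\big(z;\ z_1(\lambda y\,a\{y\})\parallel\dots\parallel z_n(\lambda y\,a\{y\})\big)\ :\ \Delta_W(\varphi)\to\varphi.$$

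It remains to show that the formulas $\Delta_W(\varphi)\to\varphi$, for $W$ critical, intuitionistically imply $\varphi$. If they do not, they are contained in a $\varphi$-maximal $\mathsf{IPC}$-theory $\Gamma$. Put $W=\{B\in X:\varphi\to B\in\Gamma\}$. By Lemma 3.2, $\Gamma\cap X=W_V$ for some $V$, so $W$ is critical.

Now $\varphi\to\bigwedge W\in\Gamma$. For $B\in X\setminus W$ we have $\varphi\to B\notin\Gamma$, so $(\varphi\to B)\to\varphi\in\Gamma$ by (1). Thus $\Delta_W(\varphi)\in\Gamma$, and hence $\varphi\in\Gamma$, a contradiction.

Finally, the critical sets are computable from $\varphi$. ∎

## 4. Normalization

The logic is recorded in the guards, and the reduction rules never inspect a guard. This allows us to derive termination from that of a classical calculus.

The terms of Parigot's $\lambda\mu$-calculus are $x$, $\lambda x\,M$, $MN$ and $\mu a.[b]M$, where $a,b$ are *names*. They are typed in Curry style, with types built from variables by $\to$ and second-order $\forall$. Names carry types, and $\mu a.[b]M$ has the type of $a$ provided that $M$ has the type of $b$. The reductions are $\beta$ and the structural rule. The latter rewrites $(\mu a.[b]M)N$ to $\mu a.[b]M$ with every named subterm $[a]M'$ recursively replaced by $[a](M'N)$.

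**Theorem 4.1 (Parigot [16]).** *Every typed term of the second-order $\lambda\mu$-calculus is strongly normalizing for these two reductions.*

**Proposition 4.2 (Simulation).** *Every typed term of $\mathsf N(\mathcal R)$ is strongly normalizing for $\mapsto_0$.*

*Proof.* Fix a type variable $O$, a free variable $\mathsf d:\forall Z\,Z$ and a free name $o:O$. Translate atomic formulas other than $\bot$ to $O$, and put

$$\begin{aligned}
\bot^\circ&=\forall Z(O\to Z), &(A\land B)^\circ&=\forall Z((A^\circ\to B^\circ\to Z)\to Z),\\
(A\to B)^\circ&=A^\circ\to B^\circ, &(A\lor B)^\circ&=\forall Z((A^\circ\to Z)\to(B^\circ\to Z)\to Z),\\
(\forall\alpha A)^\circ&=O\to A^\circ, &(\exists\alpha A)^\circ&=\forall Z((A^\circ\to Z)\to Z).
\end{aligned}$$

Variables translate to themselves. With $y,z,z_0,z_1$ fresh, the introductions translate as follows:

$$(\lambda x\,u)^\circ=\lambda x\,u^\circ,\qquad(\lambda\alpha\,u)^\circ=\lambda y\,u^\circ,\qquad\langle u,v\rangle^\circ=\lambda z\,(z\,u^\circ v^\circ),$$

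$$\iota_i(u)^\circ=\lambda z_0\lambda z_1\,(z_i\,u^\circ),\qquad(m,u)^\circ=\lambda z\,(z\,u^\circ).$$

We put $(t\,\xi)^\circ=t^\circ\xi^\circ$, where $\xi^\circ$ is a nonempty list of arguments:

| $\xi$ | $\xi^\circ$ |
|---|---|
| $u$ | $u^\circ$ |
| $m$ or $\mathsf{efq}_C$ | $\mathsf d$ |
| $\pi_i$ | $\lambda x_0\lambda x_1\,x_i$ |
| $[x_0.v_0,x_1.v_1]$ | $\lambda x_0\,v_0^\circ,\ \ \lambda x_1\,v_1^\circ$ |
| $[(\alpha,x).v]$ | $\lambda x\,v^\circ$ |

A channel $a:C\Rightarrow B$ becomes a name of type $C^\circ$. With $c$ a fresh name,

$$a\{t\}^\circ=\mu c.[a]t^\circ,$$

$$\mathsf{par}_a(g;u_1\parallel\dots\parallel u_n)^\circ=\mu a.[o]\big(\mathsf d\ g^\circ\ (\mu c.[a]u_1^\circ)\cdots(\mu c.[a]u_n^\circ)\big).$$

Both $\mathsf d$ and a vacuous $\mu$-abstraction can be given any type. So $t:A$ implies $t^\circ:A^\circ$.

The translation commutes with substitution of proof terms and is unaffected by substitution of individual terms. Hence each intuitionistic step is simulated by at least one $\beta$-step.

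Now apply the translation of a $\mathsf{par}_a$-term to $\xi^\circ$. One structural step for each member of $\xi^\circ$ appends $\xi^\circ$ to every subterm named $[a]$. These subterms are exactly the translations of the branches and of the arguments of $a$. The result is therefore the translation of the permuted term.

Every subterm of $t$ has its translation inside $t^\circ$. So $t\mapsto_0t'$ implies that $t^\circ$ reduces to $t'^\circ$ in at least one step, and Theorem 4.1 applies. ∎

**Theorem 4.3 (Strong Normalization).** *No program of $\mathsf N(\mathcal R)$ has an infinite $\mapsto$-reduction.*

*Proof.* Let $>$ be the transitive closure of the union of $\mapsto_0$ and the relation "has as a proper subterm". This order is well founded on typed terms. Indeed, an infinite descending sequence would contain infinitely many $\mapsto_0$-steps. These could all be performed inside the first term, contradicting Proposition 4.2.

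Associate with a program the multiset of its processes and outer guards. A $\mapsto_0$-redex is an elimination, so it lies inside one of these terms. A jump replaces a process by a proper subterm. Thus every step replaces one element $w$ of the multiset by some $w'<w$. If $w$ is a process and $w'$ is a $\mathsf{par}$-term, then $w'$ is replaced in turn by its processes and outer guards, which are smaller still. The multiset therefore decreases in the multiset extension of $>$, which is well founded. ∎

## 5. Normal Form Property and Herbrand Disjunctions

Throughout this section $\mathcal R$ presents $L$.

**Proposition 5.1 (Normal Form Property).** *Every process of a closed normal program is an introduction. In particular, if the program has type $\exists\alpha\,A$, its processes are pairs $(m_1,v_1),\dots,(m_k,v_k)$, with $k\ge1$.*

*Proof.* Write a process as $h\,\sigma$, with $h$ not an elimination.

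- The head $h$ is not a variable, because only channels are in scope.
- It is not $a\{t\}$, because a jump would apply.
- It is not a $\mathsf{par}$-term. If $\sigma$ were empty, $h$ would not be a leaf, and otherwise a permutation would apply.

So $h$ is an introduction. By typing, a nonempty $\sigma$ would produce an intuitionistic redex. ∎

Together with Theorems 2.6, 3.4 and 4.3, this proves Theorem A at first order.

The terms $v_i$ may use channels, so they need not prove $A[m_i/\alpha]$ outright. We now determine what they prove together.

For a subtree $w$ of a closed program, let $\mathcal B_w$ be the set of formulas $B$ such that a channel $a:C\Rightarrow B$ is in scope at $w$. Since $B$ implies $C\to B$, Proposition 2.3 gives:

$$\text{if a term has type }F\text{ in the context of }w,\text{ then }\ \mathcal B_w\vdash_{\mathsf QL}F.\tag{3}$$

**Lemma 5.2 (Change of Conclusion).** *Let a closed program of type $\exists\alpha\,A$ have processes $(m_1,v_1),\dots,(m_k,v_k)$, and put $A_i=A[m_i/\alpha]$. For every formula $S$,*

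$$\mathsf QL\vdash\bigwedge_{i=1}^k\big((S\to A_i)\to S\big)\to S.$$

*Proof.* Let $\Theta$ be the antecedent. We show by induction on subtrees $w$ that

$$\Theta,\ S\to\textstyle\bigwedge\mathcal B_w\ \vdash_{\mathsf QL}\ S.$$

For the whole tree $\mathcal B_w$ is empty, and this is the claim.

Suppose $w=(m_i,v_i)$. By (3), $\mathcal B_w\vdash A_i$. Hence the hypotheses give $S\to A_i$, and then $\Theta$ gives $S$.

Suppose $w=\mathsf{par}_a(g;u_1\parallel\dots\parallel u_n)$, formed with an instance $(\Delta;B_1,\dots,B_n)$ of $\rho\in\mathcal R$. By (3) applied to $g$, the hypotheses give $S\to\Delta$. Since $\mathcal B_{u_j}=\mathcal B_w\cup\{B_j\}$, the induction hypothesis shows that they also give $(S\to B_j)\to S$ for every $j$. The corresponding instance of $\pi_\rho$ yields $S$. ∎

**Theorem 5.3 (Herbrand's Theorem for Every $L$).** *Let $t:\exists\alpha\,A$ be a closed program. Then $t$ reduces to a normal form. If $m_1,\dots,m_k$ are the witnesses of any normal form of $t$, then for every formula $P$,*

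$$\mathsf QL\vdash P\lor(P\to A[m_1/\alpha])\lor\dots\lor(P\to A[m_k/\alpha]).$$

*Proof.* By Theorems 2.6 and 4.3 and Proposition 5.1, normal forms exist and satisfy the hypothesis of Lemma 5.2. Let $S$ be the displayed disjunction. Since $P$ implies $S$, the formula $S\to A_i$ implies $P\to A_i$, and hence $S$. So the antecedent in Lemma 5.2 is provable. ∎

To show that the root rule is necessary, we replace every individual by two copies and let a predicate tell them apart.

Fix a unary predicate symbol $R$. Let $\varepsilon$ map individual variables to $\{0,1\}$, and put $\varepsilon(m)=0$ when $m$ is not a variable. Define $F^\varepsilon$ as follows. The atom $R(m)$ becomes $\top$ if $\varepsilon(m)=1$, and $\bot$ otherwise. Other atoms are unchanged, the translation commutes with the connectives, and

$$(\forall\alpha F)^\varepsilon=\forall\alpha\,(F^{\varepsilon[\alpha\mapsto0]}\land F^{\varepsilon[\alpha\mapsto1]}),\qquad(\exists\alpha F)^\varepsilon=\exists\alpha\,(F^{\varepsilon[\alpha\mapsto0]}\lor F^{\varepsilon[\alpha\mapsto1]}).$$

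**Lemma 5.4 (Two Copies).**

1. *If $\mathsf QL\vdash F$, then $\mathsf QL\vdash F^\varepsilon$ for every $\varepsilon$. If $R$ does not occur in $F$, then $F^\varepsilon$ is equivalent to $F$.*
2. *Let $R$ not occur in $H$ or $B$. If $\mathsf QL\vdash H\to\bigvee_i\big(R(m_i)\lor(\exists\beta R(\beta)\to B)\big)$, then $\mathsf QL\vdash H\to B$.*

*Proof.* (1) Use induction on Hilbert-style derivations, for all $\varepsilon$ at once. Instances of propositional axioms translate to instances of the same axioms. The quantifier axioms are handled by the identity

$$(F[m/\alpha])^\varepsilon=F^{\varepsilon[\alpha\mapsto\varepsilon(m)]}[m/\alpha].$$

For a quantifier rule, apply the induction hypothesis with both values of the eigenvariable. The second assertion follows by induction on $F$.

(2) Apply (1) with $\varepsilon$ constantly $0$. Each $R(m_i)$ becomes $\bot$, while $\exists\beta R(\beta)$ becomes $\exists\beta(\bot\lor\top)$, which is provable. ∎

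**Theorem 5.5 (Herbrand Disjunction Extraction).** *The following are equivalent.*

1. *$\mathsf QL$ is Herbrand constructive.*
2. *$\mathsf QL$ is closed under the root rule.*
3. *For every closed normal program of type $\exists\alpha\,A$, with witnesses $m_1,\dots,m_k$, we have $\mathsf QL\vdash\bigvee_iA[m_i/\alpha]$.*

*Proof.* (1)⇒(2). Suppose $\mathsf QL\vdash P\lor(P\to B)$, with $P$ not in $B$. Substitute $\exists\beta R(\beta)$ for $P$, where $R$ is fresh. With $\alpha$ fresh, this gives

$$\mathsf QL\vdash\exists\alpha\,\big(R(\alpha)\lor(\exists\beta R(\beta)\to B)\big).$$

Take an Herbrand disjunction for this formula and apply Lemma 5.4(2) with $H=\top$.

(2)⇒(3). Theorem 5.3, with $P$ a fresh letter, gives $\mathsf QL\vdash P\lor(P\to\bigvee_iA[m_i/\alpha])$. Apply the root rule.

(3)⇒(1). Every theorem of $\mathsf QL$ is the type of a closed normal program. ∎

This completes the proof of Theorem B.

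A logic has the *disjunction property* if it proves a disjunct of each provable disjunction. It has the *existence property* if it proves some $A[m/\alpha]$ whenever it proves $\exists\alpha\,A$. Free variables are allowed in both definitions.

**Corollary 5.6 (Disjunction and Existence).** *$\mathsf QL$ has the disjunction property if and only if it has the existence property.*

*Proof.* Assume the disjunction property, and apply Theorem 5.3 with $P$ a fresh letter. Since $P$ is unprovable, some $P\to A[m_i/\alpha]$ is provable. Substitute $\top$ for $P$.

Conversely, assume the existence property and let $\mathsf QL\vdash F\lor G$. With $R,\alpha,\beta,\gamma$ fresh,

$$\mathsf QL\vdash\exists\alpha\,\Big(R(\beta)\land\lnot R(\gamma)\to(R(\alpha)\land F)\lor(\lnot R(\alpha)\land G)\Big).$$

Let $m$ be a witness. Apply Lemma 5.4(1) with $\varepsilon$ equal to $1$ at $\beta$ and to $0$ elsewhere. We obtain $\mathsf QL\vdash F$ if $m=\beta$, and $\mathsf QL\vdash G$ otherwise. ∎

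## 6. Propositional Criteria

### 6.1. The Root Rule

An *$L$-algebra* is a Heyting algebra validating $L$. Call $L$ *completable* if every $L$-algebra embeds into a complete $L$-algebra. Every canonical logic is completable, by the Stone embedding.

**Theorem 6.1 (Transfer).** *Suppose that the language has no function symbols of positive arity, or that $L$ is completable. Then:*

1. *$\mathsf QL$ is Herbrand constructive if and only if $L$ is closed under the root rule.*
2. *$\mathsf QL$ has the existence property if and only if $L$ has the disjunction property.*

*Proof.* By Theorem 5.5, Corollary 5.6 and conservativity, it is enough to transfer closure under the root rule, and the disjunction property, from $L$ to $\mathsf QL$.

Replacing free variables by new constants, we may deal with sentences only. Provability of a sentence does not depend on which other constants are in the language. So we may assume that the set $M$ of closed terms is nonempty, and finite in the first case of the theorem.

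Take a propositional variable $x_F$ for each sentence $F$, and one more variable $e$. Let $D$ be the set of propositional formulas in the variables $x_F$ that become theorems of $\mathsf QL$ when each $x_F$ is replaced by $F$. This set is closed under conjunction.

Consider an $L$-algebra, complete if $M$ is infinite, and a valuation $h$ with $h(e\to\delta)=1$ for all $\delta\in D$. Define a value $|F|$ for each sentence $F$. For atomic $F\ne\bot$ put $|F|=h(e\land x_F)$. Interpret $\bot$ and the connectives by the operations of the algebra, and put

$$|\forall\alpha F|=h(e\to x_{\forall\alpha F})\land\bigwedge_{m\in M}|F[m/\alpha]|,\qquad|\exists\alpha F|=h(e\land x_{\exists\alpha F})\lor\bigvee_{m\in M}|F[m/\alpha]|.$$

By induction on $F$,

$$h(e)\land|F|=h(e\land x_F).\tag{4}$$

For $\bot$ and the connectives, this uses the formulas $\lnot x_\bot$ and $x_{F\circ G}\leftrightarrow(x_F\circ x_G)$ of $D$. For the quantifiers, it uses $x_{\forall\alpha F}\to x_{F[m/\alpha]}$ and $x_{F[m/\alpha]}\to x_{\exists\alpha F}$, together with the distributivity of $\land$ over joins.

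Next, every closed instance of a theorem of $\mathsf QL$ has value $1$. We argue by induction on Hilbert-style derivations. The axioms and modus ponens are immediate. For the quantifier rules, consider a closed instance of the conclusion.

- If it is $G\to\forall\alpha F$, then $|G|\le|F[m/\alpha]|$ for all $m$, by induction. Also $x_G\to x_{\forall\alpha F}\in D$, so (4) gives $|G|\le h(e\to x_{\forall\alpha F})$.
- If it is $\exists\alpha F\to G$, then $|F[m/\alpha]|\le|G|$ for all $m$, by induction. Also $x_{\exists\alpha F}\to x_G\in D$, so (4) gives $h(e\land x_{\exists\alpha F})\le|G|$.

Suppose now that $L$ is closed under the root rule and $\mathsf QL\vdash P\lor(P\to B)$, with $P$ not in $B$. We have $|P|\le h(e)$, and $|P\to B|\le h(e\to x_{P\to B})$ by (4). Hence $h(e\lor(e\to x_{P\to B}))=1$. This conclusion does not involve infinite meets or joins. By completability, where it is needed, it therefore holds for every such valuation in every $L$-algebra. Applying this to the Lindenbaum algebra of the $L$-theory generated by the formulas $e\to\delta$, we find $\delta\in D$ with

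$$L\vdash(e\to\delta)\to e\lor(e\to x_{P\to B}).$$

Substitute $p\land\delta$ for $e$, with $p$ fresh. We obtain $L\vdash p\lor(p\to(\delta\to x_{P\to B}))$, and so $L\vdash\delta\to x_{P\to B}$ by the root rule. Replacing each $x_F$ by $F$ gives $\mathsf QL\vdash P\to B$. Hence $\mathsf QL\vdash B$.

Suppose finally that $L$ has the disjunction property and $\mathsf QL\vdash F\lor G$. In the same way we find $\delta\in D$ with

$$L\vdash(e\to\delta)\to(e\to x_F)\lor(e\to x_G).$$

Substitute $\delta$ for $e$. Then $L$ proves $\delta\to x_F$ or $\delta\to x_G$, and so $\mathsf QL$ proves $F$ or $G$. ∎

We do not know whether the hypothesis of Theorem 6.1 can be dropped. It is not needed anywhere else in the proofs of Theorems A, B and C.

**Corollary 6.2 (Dummett's Logic Is the Greatest).** *In any language, if $\mathsf QL$ is Herbrand constructive, then $L\subseteq\mathsf{LC}$.*

*Proof.* Put $\mathsf{bd}_0=\bot$ and $\mathsf{bd}_{n+1}=p_{n+1}\lor(p_{n+1}\to\mathsf{bd}_n)$. By Theorem 5.5 and consistency, $L$ proves no $\mathsf{bd}_n$. Every such logic is contained in $\mathsf{LC}$, by Hosoi's theorem on slices [13] (see also [8]). ∎

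### 6.2. Guarded Dummett Axioms

A *guarded Dummett formula* is a propositional formula $\Delta\to(A\to B)\lor(B\to A)$. A subformula is *strictly positive* if it does not lie in the antecedent of any implication.

We say that *Herbrand's theorem holds under $H$* if, for every $A$, whenever $\mathsf QL\vdash H\to\exists\alpha\,A$ there are terms $m_i$ with $\mathsf QL\vdash H\to\bigvee_iA[m_i/\alpha]$. Condition (1) below is the Prawitz–Doorman property, so the next theorem contains Theorem C.

**Theorem 6.3 (Herbrand's Theorem under Hypotheses).** *For every $L$ and every language, the following are equivalent.*

1. *Herbrand's theorem holds under every $H$ without strictly positive existential subformulas.*
2. *Herbrand's theorem holds under every quantifier-free $H$.*
3. *If $L\vdash H\to p\lor(p\to B)$, with $p$ not in $H$ or $B$, then $L\vdash H\to B$.*
4. *For every scheme $(\Delta;B_1,\dots,B_n)$ valid in $L$, we have $L\vdash\Delta\to B_1\lor\dots\lor B_n$.*
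5. *$L$ is axiomatized over $\mathsf{IPC}$ by guarded Dummett formulas.*

*Proof.* (1)⇒(2) is trivial.

(2)⇒(3). Substitute $\exists\beta R(\beta)$ for $p$, as in Theorem 5.5. Then apply (2), Lemma 5.4(2) and conservativity.

(3)⇒(4). Put $S=p\lor(p\to\bigvee_jB_j)$, with $p$ fresh. Each $(S\to B_j)\to S$ is intuitionistically provable. So the Peirce formula gives $L\vdash\Delta\to S$, and (3) applies.

(4)⇒(5). Let $L_0$ be axiomatized by the guarded Dummett formulas that belong to $L$. Let $\varphi$ be an axiom of $L$, and $X$ its set of subformulas. We show that $L_0$ excludes every $T\subseteq X$ that $L$ excludes. This implies $\varphi\in L_0$. Indeed, for a prime $L_0$-theory $\Gamma$ not containing $\varphi$, the set $\Gamma\cap X$ would be excluded by $L$ but not by $L_0$.

We use induction on the size of $X\setminus T$. Suppose that $L$ excludes $T$ and $L_0$ does not. Put $S=\bigvee(X\setminus T)$, and take an $S$-maximal $L_0$-theory $\Gamma\supseteq T$. Then $\Gamma\cap X=T$. Put

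$$W=\{B\in X:S\to B\in\Gamma\}\supseteq T.$$

By Lemma 3.2, $T=W_V$ for some $V$. By Lemma 3.3, $W\ne X$ and $\rho_W$ is valid in $L$. By (4), $L$ excludes $W$. It follows that

$$S\to\textstyle\bigvee(X\setminus W)\in\Gamma.$$

This is trivial if $W=T$. Otherwise $L_0$ excludes $W$ by induction, and $S\to\bigwedge W\in\Gamma$.

Choose a minimal nonempty $Y\subseteq X\setminus W$ with $S\to\bigvee Y\in\Gamma$. By the definition of $W$, it has at least two elements. Pick $A\in Y$ and put $B=\bigvee(Y\setminus\{A\})$. Then

$$S\to A\lor B\in\Gamma,\qquad S\to A\notin\Gamma,\qquad S\to B\notin\Gamma.$$

Let $\Delta=\bigwedge T\land(S\to A\lor B)$, which belongs to $\Gamma$. Since $L$ excludes $T$, it proves $\Delta\to A\lor B$. Hence it proves the guarded Dummett formula $\Delta\to(A\to B)\lor(B\to A)$, which therefore belongs to $L_0$. By primeness, $\Gamma$ contains $A\to B$ or $B\to A$. Then it contains $S\to B$ or $S\to A$, a contradiction.

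(5)⇒(1). Suppose $\mathsf QL\vdash H\to\exists\alpha\,A$, but $H$ implies no Herbrand disjunction for $\exists\alpha\,A$. Take a maximal set $\Sigma\supseteq\mathsf QL\cup\{H\}$ that is closed under modus ponens and contains no such disjunction. It is prime, because the disjunction of two Herbrand disjunctions is again one.

Define Aczel's slash relative to $\Sigma$:

- an atom is slashed iff it belongs to $\Sigma$;
- $F\land G$ is slashed iff both conjuncts are, and $F\lor G$ iff some disjunct is;
- $F\to G$ is slashed iff it belongs to $\Sigma$ and $G$ is slashed whenever $F$ is;
- $\forall\alpha F$ is slashed iff it belongs to $\Sigma$ and every $F[m/\alpha]$ is slashed;
- $\exists\alpha F$ is slashed iff some $F[m/\alpha]$ is.

Slashed formulas belong to $\Sigma$. Conversely, a member of $\Sigma$ without strictly positive existential subformulas is slashed, by induction on the formula, using primeness for $\lor$. In particular $H$ is slashed.

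Every instance $\Delta\to(F\to G)\lor(G\to F)$ of one of the axioms in (5) is slashed. It belongs to $\Sigma$, so suppose that $\Delta$ is slashed. By primeness and symmetry we may assume $F\to G\in\Sigma$. If $F\to G$ is not slashed, then $F$ is slashed. In that case $G\to F$ belongs to $\Sigma$ and is slashed.

The intuitionistic axioms and rules are sound for the slash [20]. So by induction on derivations, all term instances of theorems of $\mathsf QL$ are slashed. Hence $\exists\alpha\,A$ is slashed, and some $A[m/\alpha]$ belongs to $\Sigma$, a contradiction. ∎

The proof of (4)⇒(5) uses (4) only for the schemes $\rho_W$ arising from subformulas of the axioms. So for a finitely axiomatized decidable logic the five conditions can be checked by a finite computation. One tests, for each axiom, whether $L$ excludes $W$ whenever it excludes some $W_V$.

For these logics the Herbrand disjunction can be proved directly from the normal form.

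**Corollary 6.4 (Direct Extraction).** *If $L$ satisfies the conditions of Theorem 6.3, the tree of a closed normal program of type $\exists\alpha\,A$ converts into a derivation of $\bigvee_iA[m_i/\alpha]$, without using the root rule.*

*Proof.* We derive the disjunction from $\mathcal B_w$ by induction on subtrees $w$. At a leaf, use (3) of Section 5 and disjunction introduction. At an inner node, the guard and condition (4) of Theorem 6.3 give $B_1\lor\dots\lor B_n$. Eliminate this disjunction, using the induction hypothesis in each case. ∎

### 6.3. Examples

Suppose $L$ is the logic of a class of Kripke frames, and that adding a new root below any rooted generated subframe of one of them gives a frame for $L$. Then condition (3) of Theorem 6.3 holds. To see this, take a model whose root forces $H$ but not $B$. Add a new root with the same valuation, and make $p$ true exactly at the old points. The new root forces $H$ but not $p\lor(p\to B)$.

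This applies at once to $\mathsf{LC}$, to the logic of weak excluded middle, to the logics of bounded width and to the Gabbay–de Jongh logics of bounded branching (see [8] for their frames).

It also applies to Medvedev's logic, whose frames are the nonempty subsets of $\{1,\dots,n\}$ ordered by $\supseteq$. Such a frame with a new root is a p-morphic image of the frame on $\{1,\dots,n\}\times\{0,1\}$. Send the full set to the new root, and every other set to its projection.

All these logics are therefore axiomatized by guarded Dummett formulas, and their predicate extensions are Herbrand constructive in every language.

The conditions of Theorems 6.1 and 6.3 are different. Let $F_0$ be the frame with a root, two points $x,y$ above it, and three maximal points, of which $x$ sees all three and $y$ sees two. Let $F_k$ be $F_0$ with a chain of $k$ points added below the root, and let $L$ be the logic of the frames $F_k$.

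If $B$ fails in $F_k$, then $p\lor(p\to B)$ fails in $F_{k+1}$. So $L$ is closed under the root rule.

On the other hand, a guarded Dummett formula valid in a rooted frame stays valid when a new root is added, by the argument used for the slash. The subframe generated by $x$ validates $L$. Let $G$ be that subframe with a new root. If $G$ validated $L$, then by Jankov's theorem [8] it would be a p-morphic image of a rooted generated subframe of some $F_k$. That subframe has at least five points, so it contains $y$, and its three maximal points map bijectively to those of $G$. The image of $y$ would see exactly two maximal points, and $G$ has no such point. So $L$ is not axiomatized by guarded Dummett formulas.

## 7. Second-Order Logic

Extend the language with unary predicate variables $X$ and the quantifier $\forall X$, as in [1]. Let $\mathsf Q_2L$ be second-order intuitionistic logic with full comprehension, together with all instances of $L$.

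The system $\mathsf N_2(\mathcal R)$ adds to $\mathsf N(\mathcal R)$ the introduction $\Lambda X\,u$, the eliminator $(\lambda\alpha B)$ and the reduction

$$(\Lambda X\,u)(\lambda\alpha B)\mapsto u[\lambda\alpha B/X].$$

Schemes may now be instantiated with second-order formulas, and the permutation rule applies to the new eliminator as well.

**Theorem 7.1 (Second-Order Extraction).** *Let $\mathcal R$ present $L$. The types of the closed programs of $\mathsf N_2(\mathcal R)$ are exactly the theorems of $\mathsf Q_2L$. Subject reduction, strong normalization, the Normal Form Property and Theorem 5.3 hold for $\mathsf N_2(\mathcal R)$ and $\mathsf Q_2L$.*

*If $\mathsf Q_2L$ is closed under the root rule, or if $L$ is axiomatized by guarded Dummett formulas, then the witnesses of every closed normal program of type $\exists\alpha\,A$ form an Herbrand disjunction in $\mathsf Q_2L$.*

*Proof.* The derivations of the axioms of $L$ are propositional, so they can be instantiated with second-order formulas. Soundness and subject reduction are proved as before.

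Extend the translation of Proposition 4.2 by

$$X(m)^\circ=X,\qquad(\forall X\,A)^\circ=\forall X(O\to A^\circ),\qquad(\Lambda X\,u)^\circ=\lambda y\,u^\circ,\qquad(\lambda\alpha B)^\circ=\mathsf d.$$

Then $(A[\lambda\alpha B/X])^\circ=A^\circ[B^\circ/X]$, so the translation preserves typing. Substitution for a predicate variable does not change the translation of a term, so the new reduction is simulated by one $\beta$-step. Theorem 4.1 already covers second-order types, and Theorem 4.3 follows as before.

The proofs of Proposition 5.1, Lemma 5.2 and Theorem 5.3 are unchanged. The last assertion follows from Theorem 5.3 in the first case, and from the proof of Corollary 6.4 in the second. ∎
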